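\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathfrak{c}}
\newcommand{\si}{\mathfrak{s}}

\title{Noncommutative Exponential Functions in Tangent Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

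\begin{abstract}
Lemay proved that, in a Cartesian differential category, an endomorphism satisfying two equations which mention no multiplication is the exponential function of a unique commutative rig. We extend this correspondence to maps from any monoid to any differential object of a Cartesian tangent category, with derivatives of any order allowed in the equations. The resulting rigs need not be commutative, and no negatives, scalars, or solutions of differential equations are required. We also separate the two roles of the addition law: a strictly weaker exchange law already produces the rig. In Cartesian differential categories with negatives the new correspondence is optimal, since it covers a monoid morphism into a rig exactly when that morphism determines the multiplication in every extension of the category. New examples include the germ of the matrix exponential, the unit quaternions, and all nontrivial finite-dimensional irreducible representations of connected Lie groups. We also obtain the correspondence for trigonometric and hyperbolic functions that Lemay predicted.
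\end{abstract}

\tableofcontents

\section{Introduction}

Cartesian differential categories \cite{BCS} axiomatize the calculus of smooth maps between Euclidean spaces, and tangent categories \cite{Ros,CC14} do the same for manifolds. Neither setting provides a multiplication, so it is not obvious what an exponential function should be. Lemay's answer \cite{Lem} starts from the fact that the directional derivative of $e^x$ in the direction $b$ is the product $e^xb$. He calls an endomorphism $e\colon A\to A$ a differential exponential map when
\begin{equation}\label{lemay}
\D[e](0,a)=a \qquad\qquad \D[e](x,e(y))=e(x+y).
\end{equation}
His main theorem \cite[Theorem 4.9]{Lem} says that the category of these maps is isomorphic to the category of differential exponential rigs. The latter are commutative rigs $(A,\odot,u)$ with a bilinear multiplication and an endomorphism satisfying $e(0)=u$, $\D[e](x,b)=e(x)\odot b$, and $e(x+y)=e(x)\odot e(y)$.

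This theorem is limited in three ways. The domain of $e$ must be the additive monoid of $A$, which forces commutativity and excludes matrices and quaternions. The first derivative of $e$ at the origin must reach all of $A$, which excludes $t\mapsto(\cos t,\sin t)$. And the ambient category must be a Cartesian differential category, which excludes most Lie groups. Accordingly, \cite[Section 7]{Lem} asks for a version in tangent categories, predicts a similar correspondence for trigonometric and hyperbolic functions, and asks for one notion containing both these and the exponential.

Let $M$ be a monoid and $A$ a differential object in a Cartesian tangent category. We replace the operation $f\mapsto\D[f](0,a)$ by a \textbf{probe}: a finite sum of derivatives of $f$, of any orders, which depends linearly on a parameter $a$ in $A$. Its value is written $\J_w[f(w)](a)$. We call $e\colon M\to A$ a \textbf{differential exponential map} if, for some probe,
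\[
\J_w[e(w)](a)=a \qquad\qquad \J_w[e(wy)](e(x))=\J_w[e(xw)](e(y))=e(xy).
\]
For $M=(A,+)$ and the derivative at the origin, this is equivalent to (\ref{lemay}). We show that
\[
a\odot_e b=\J_x\big[\J_y[e(xy)](b)\big](a)
\]
is then an associative, unital, bilinear multiplication which does not depend on the probe, and that Lemay's isomorphism of categories extends to this setting. The last equality above, with $e(xy)$, is not needed to obtain the rig. Even for endomorphisms this improves on \cite{Lem}: the second equation of (\ref{lemay}) may be weakened to $\D[e](x,e(y))=\D[e](y,e(x))$.

One may ask whether something more elaborate than a probe would recover the multiplication from still more maps. In a Cartesian differential category with negatives, it would not. If a monoid morphism $e$ into a rig is not a differential exponential map, we enlarge the category so that $e$ becomes a monoid morphism for two different multiplications.

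The closest later work is that of Cockett, Cruttwell, and Lemay \cite[Proposition 5.25 and Corollary 5.26]{CCL}, who use the correspondence in a tangent category by applying it, unchanged, to the differential objects. Kerjean and Lemay \cite{KL} develop the commutative theory for models of differential linear logic. Lie algebras of groups in tangent categories are constructed by Cockett and Schwarz \cite{CS} and Lanfranchi \cite{Lan1}, and Lanfranchi \cite{Lan2} passes from a rig of linear endomorphisms to its general linear group and the commutator bracket. We go the other way, from the monoid to the rig. We know of no earlier extension of Lemay's correspondence beyond additive monoids.

Several ingredients have classical models. Probes imitate finitely supported distributions, and $\odot_e$ imitates their convolution. Obtaining linear actions from an addition law is the standard treatment of the Levi-Civita functional equation \cite[Chapter 5]{Ste}, although here we have no bases or linear independence to work with. Recovering a multiplication from a second derivative is Lemay's idea. Other sources are credited where they are used.

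\textbf{Outline and Main Results:} Section \ref{background} recalls partial derivatives in tangent categories. Section \ref{maps} introduces probes and differential exponential maps on monoids (Definition \ref{demdef}). Section \ref{rigs} proves the main result, the correspondence with differential exponential rigs (Theorem \ref{main}). It then recovers Lemay's theorem (Corollary \ref{recover}), gives examples, and treats algebraic structures other than monoids (Proposition \ref{theories}). Section \ref{optimal} proves the optimality of the correspondence (Theorem \ref{sharp}). Section \ref{lie} shows that the one-sided transcription of (\ref{lemay}) gives pre-Lie algebras, which need not be associative (Proposition \ref{prelie}). Section \ref{trig} treats trigonometric and hyperbolic functions (Theorem \ref{trigthm}), and Section \ref{conclusion} lists what remains open.

\textbf{Conventions:} Composition is written $g\circ f$, and we describe maps using variables. An equation between terms is an equation between maps out of the product of the types of the variables, so nothing is assumed about global points. Monoids have multiplication $xy$ and unit $1$. Monoids and rigs are not assumed commutative. Numbering in \cite{Lem,CCL} refers to the arXiv versions.

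\section{Background: Cartesian Tangent Categories}\label{background}

This section collects the rules of calculation that we need. Full definitions are in \cite{CC14,CC18}. For Cartesian differential categories we use the axioms \textbf{[CD.1]}--\textbf{[CD.7]} as numbered in \cite[Section 2]{Lem}, so $\D[f](x,v)$ is linear in $v$.

A \textbf{Cartesian tangent category} $\X$ has finite products and an endofunctor $\T$ preserving them. It also has a natural projection $p\colon\T M\to M$, zero $z\colon M\to\T M$, fibrewise sum $+\colon\T_2M\to\T M$, lift $\ell\colon\T M\to\T^2M$, and flip $c\colon\T^2M\to\T^2M$. We identify $\T(M\times N)$ with $\T M\times\T N$. The axioms give
\begin{equation}\label{tangent}
c\circ c=\id \qquad p\circ c=\T p \qquad c\circ z=\T z \qquad \ell\circ z=\T z\circ z=z\circ z.
\end{equation}

A \textbf{differential object} is a commutative monoid $(A,+,0)$ with a compatible map $\hat p\colon\T A\to A$ such that $p$ and $\hat p$ exhibit $\T A$ as $A\times A$ \cite[Definition 3.1]{CC18}. Define $\lambda\colon A\to\T A$ by $p(\lambda a)=0$ and $\hat p(\lambda a)=a$. The letters $A,B,C$ always denote differential objects. For $f\colon M\to C$ put $\dd f=\hat p\circ\T f$. By naturality, the compatibility axioms together with \cite[Proposition 3.6]{CC18} say that
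\begin{equation}\label{rules}
\begin{gathered}
\dd(f+g)=\dd f+\dd g \qquad \dd0=0 \qquad \dd f(v+w)=\dd f(v)+\dd f(w) \qquad \dd f\circ z=0\\
\dd^2f\circ c=\dd^2f \qquad\qquad \dd^2f\circ\ell=\dd f.
\end{gathered}
\end{equation}

\begin{example}
Smooth manifolds form a Cartesian tangent category $\mathsf{SMAN}$, in which finite-dimensional real vector spaces are differential objects. A Cartesian differential category is a Cartesian tangent category with $\T A=A\times A$ and $\T f=\langle f\circ\pi_0,\D[f]\rangle$ \cite[Proposition 4.7]{CC14}. There every object is a differential object, with $\dd=\D$ and $\lambda a=(0,a)$. The basic example is the category $\mathsf{SMOOTH}$ of smooth maps between the spaces $\R^n$.
\end{example}

\begin{definition}
The \textbf{partial derivative} of $f\colon\Gamma\times M\to C$ in the context $\Gamma$ is the map $\partial f\colon\Gamma\times\T M\to C$ given by $\partial f(\gamma,v)=\dd f(z\gamma,v)$. We also write it as $\partial_x[f(\gamma,x)](v)$. A map $f\colon\Gamma\times A\to C$ is \textbf{linear} in its last variable if $\partial f(\gamma,v)=f(\gamma,\hat pv)$. A map is \textbf{multilinear} if it is linear in each variable, the others being taken as context.
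\end{definition}

Since $\partial^2f(\gamma,\xi)=\dd^2f(\T z(z\gamma),\xi)$, it follows from (\ref{tangent}) that all the rules (\ref{rules}) hold for $\partial$ as well.

\begin{lemma}\label{calculus} In a Cartesian tangent category:
\begin{enumerate}[(i)]
\item $\partial$ commutes with substitution in the context, and $\partial_y[f(\gamma,h(y))](w)=\partial f(\gamma,\T h(w))$;
\item $\partial_x\big[\partial_y[f(\gamma,x,y)](w)\big](v)=\partial_y\big[\partial_x[f(\gamma,x,y)](v)\big](w)$;
\item if $P$ is linear in its last variable, then $\partial_x[P(\gamma,f(\gamma,x))](v)=P(\gamma,\partial f(\gamma,v))$;
\item a map which is linear in a variable is additive in it, and such maps are closed under sums and under composition in that variable;
\item for every $f\colon\Gamma\times A\to C$, the map $\partial f(\gamma,\lambda a)$ is linear in $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the naturality of $z$ and the functoriality of $\T$. The two sides of (ii) are the values of $\dd^2f$ at $(\T z(z\gamma),\T z(v),zw)$ and at $(\T z(z\gamma),zv,\T z(w))$, and $c$ exchanges these arguments. The left side of (iii) is $\partial P(\gamma,\T f(z\gamma,v))$, which equals the right side by linearity. For (iv), a linear map satisfies $f(\gamma,a)=\partial f(\gamma,\lambda a)$, while $\lambda(a+b)=\lambda a+\lambda b$ and $\lambda0=z0$. Now apply (\ref{rules}) and (iii).

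For (v), maps in the context $\Gamma$ form a Cartesian tangent category \cite[Section 2.1]{CCL} in which $A$ and $C$ remain differential objects \cite[Lemma 4.13]{Lan1}. Its differential objects form a Cartesian differential category \cite[Section 4]{CC14}, whose combinator is $\partial$. In any Cartesian differential category, $a\mapsto\D[f](0,a)$ is linear \cite[Corollary 2.2.3]{BCS}.
\end{proof}

\section{Differential Exponential Maps on Monoids}\label{maps}

In this section we define the maps to which our correspondence applies. We begin with the operators that take the place of the derivative at the origin.

\begin{definition}
An \textbf{$A$-probe} of an object $M$ is a finite family $j$ of maps $j_i\colon A\to\T^{n_i}M$, where $n_i\geq0$. It sends each $f\colon\Gamma\times M\to C$ to the map $\Gamma\times A\to C$ given by
\begin{equation}\label{probe}
\J_x[f(\gamma,x)](a):=\sum_i\partial_b\big[\partial^{n_i}f(\gamma,j_i(b))\big](\lambda a)=\sum_i\partial^{n_i+1}f\big(\gamma,\T j_i(\lambda a)\big).
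\end{equation}
\end{definition}

Thus one evaluates a higher derivative of $f$ along each $j_i$, linearizes in the sense of \cite{CL}, and adds the results. No condition is placed on the $j_i$. When $M=A$, the \textbf{standard probe} consists of $\id_A$ alone. In a Cartesian differential category it gives $\J_x[f(x)](a)=\D[f](0,a)$.

\begin{lemma}\label{probelem} Every probe has the following properties.
\begin{enumerate}[{\bf [J.1]}]
\item $\J_x[f(\gamma,x)](a)$ is linear in $a$.
\item $\J_x$ commutes with substitution in the context.
\item If $P$ is linear in its last variable, then $\J_x[P(\gamma,f(\gamma,x))](a)=P(\gamma,\J_x[f(\gamma,x)](a))$.
\item If $f$ is linear in a variable of the context, then so is $\J_x[f](a)$.
\item Two probes acting on different variables commute.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the parts of Lemma \ref{calculus}. Property \textbf{[J.1]} follows from (v) and (iv), \textbf{[J.2]} from (i), and \textbf{[J.3]} from (iii) and the additivity of $P$.

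By (\ref{probe}), $\J_x$ is built from partial derivatives, substitutions, and sums. If $y$ is a variable of the context, then $\partial_y$ commutes with these three operations, by (ii), (i), and (\ref{rules}) respectively. So $\partial_y$ commutes with $\J_x$. If $f$ is linear in $y$, this gives
\[
\partial_y\big[\J_x[f(\gamma,y,x)](a)\big](w)=\J_x[f(\gamma,\hat pw,x)](a),
\]
which is \textbf{[J.4]} in view of \textbf{[J.2]}. Finally, $\J_x$ commutes with derivatives and substitutions in its context, and with sums. A probe in another variable is built from these, which proves \textbf{[J.5]}.
\end{proof}

\begin{definition}
A probe \textbf{normalizes} $e\colon M\to A$ if $\J_x[e(x)](a)=a$. The map $e$ is \textbf{differentially spanning} if some probe normalizes it.
\end{definition}

The name is justified by the next lemma, which lets us treat the values of $e$ as a spanning set.

\begin{lemma}\label{span}
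If $j$ normalizes $e$ and $P\colon\Gamma\times A\to C$ is linear in its last variable, then
\[
P(\gamma,a)=\J_x[P(\gamma,e(x))](a).
\]
Hence, if $e_1,\dots,e_r$ are differentially spanning, two multilinear maps which agree after composition with $e_1\times\dots\times e_r$ are equal.
\end{lemma}
\begin{proof}
The formula is \textbf{[J.3]}. For the second claim, apply it to one variable at a time.
\end{proof}

\begin{definition}\label{demdef}
Let $M$ be a monoid, $j$ an $A$-probe of $M$, and $e\colon M\to A$ a map. Put
\[
L(x,b):=\J_w[e(xw)](b) \qquad\qquad R(a,y):=\J_w[e(wy)](a),
\]
and consider the following axioms:
\begin{enumerate}[{\bf [E.1]}]
\item Normalization: $\J_w[e(w)](a)=a$;
\item Exchange Law: $L(x,e(y))=R(e(x),y)$;
\item Addition Law: $L(x,e(y))=e(xy)$.
\end{enumerate}
We call $e$ a \textbf{weak differential exponential map} for $j$ if \textbf{[E.1]} and \textbf{[E.2]} hold. We call it a \textbf{differential exponential map} if all three axioms hold for some probe.
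\end{definition}

No multiplication on $A$ appears here. If $M$ is commutative then $R(a,y)=L(y,a)$, so \textbf{[E.3]} implies \textbf{[E.2]}. Example \ref{cholesky} shows that this implication fails in general.

\begin{example}\label{classical}
In a Cartesian differential category, take $M=(A,+,0)$ with the standard probe. Then $L(x,b)=\D[e](x,b)$, so \textbf{[E.1]} and \textbf{[E.3]} are the equations (\ref{lemay}). Lemay's maps are therefore exactly the endomorphisms satisfying our three axioms for this monoid and this probe.
\end{example}

\begin{example}\label{padic}
The weak notion is strictly weaker, already in that setting. Let $q$ be an odd prime. Locally analytic maps between the spaces $\mathbb{Q}_q^n$ form a Cartesian differential category under the usual derivative. Let $e\colon\mathbb{Q}_q\to\mathbb{Q}_q$ be $\sum_n x^n/n!$ on the open and closed set $q\mathbb{Z}_q$, and zero elsewhere. Then $e(0)=1$ and $\D[e](x,b)=e(x)b$, so \textbf{[E.1]} and \textbf{[E.2]} hold. But \textbf{[E.3]} fails at $(x,y)=(1,-1)$.
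\end{example}

\section{Differential Exponential Rigs over Monoids}\label{rigs}

We now describe the same maps in terms of a multiplication on $A$, and prove that the two descriptions are equivalent. A \textbf{differential rig} $(A,\odot,u)$ is a differential object with a monoid structure whose multiplication is bilinear. Distributivity follows from Lemma \ref{calculus}(iv). In a Cartesian differential category the total derivative is the sum of the partial ones, so the commutative differential rigs are those of \cite{Lem}.

\begin{definition}
Let $M$ be a monoid, $j$ an $A$-probe of $M$, $(A,\odot,u)$ a differential rig, and $e\colon M\to A$ a map. Consider the following axioms:
\begin{enumerate}[{\bf [R.1]}]
\item $e(1)=u$;
\item $L(x,b)=e(x)\odot b$ and $R(a,y)=a\odot e(y)$;
\item $e(xy)=e(x)\odot e(y)$.
\end{enumerate}
We call $(A,\odot,u,e)$ a \textbf{weak differential exponential rig} for $j$ if \textbf{[R.1]} and \textbf{[R.2]} hold. We call it a \textbf{differential exponential rig} over $M$ if all three axioms hold for some probe.
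\end{definition}

For the real exponential function, these axioms read $e^0=1$, $(e^x)'=e^x$, and $e^{x+y}=e^xe^y$. Passing from rigs to maps is the easier direction.

\begin{proposition}\label{rigtomap}
Let $(A,\odot,u)$ be a differential rig and $e\colon M\to A$ a map.
\begin{enumerate}[(i)]
\item If \textbf{[R.1]} and \textbf{[R.2]} hold, then so do \textbf{[E.1]} and \textbf{[E.2]}, and \textbf{[E.3]} is equivalent to \textbf{[R.3]}.
\item If \textbf{[R.3]} holds, then \textbf{[R.2]} holds for every probe which normalizes $e$.
\end{enumerate}
In particular, $(A,\odot,u,e)$ is a differential exponential rig if and only if $e$ is a differentially spanning monoid morphism.
\end{proposition}
\begin{proof}
For (i), we have $\J_w[e(w)](a)=L(1,a)=u\odot a=a$, and both $L(x,e(y))$ and $R(e(x),y)$ equal $e(x)\odot e(y)$. For (ii), Lemma \ref{span} gives $L(x,b)=\J_w[e(x)\odot e(w)](b)=e(x)\odot b$, and likewise for $R$.
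\end{proof}

For the converse, consider matrices $x(s)$ and $y(t)$ passing through the identity at time $0$ with velocities $a$ and $b$. The mixed derivative of $x(s)y(t)$ at the origin is $ab$. That of $x(s)\,w\,y(t)$ is $(aw)b$ or $a(wb)$, depending on which derivative is taken first. This suggests both the multiplication and the proof that it is associative.

\begin{proposition}\label{maptorig}
Let $e\colon M\to A$ be a weak differential exponential map for $j$, and define
\begin{equation}\label{product}
a\odot_eb:=\J_x\big[\J_y[e(xy)](b)\big](a) \qquad\qquad u_e:=e(1).
\end{equation}
Then $(A,\odot_e,u_e,e)$ is a weak differential exponential rig for $j$. If $M$ is commutative, so is $\odot_e$.
\end{proposition}
\begin{proof}
Write $\odot$ for $\odot_e$. It is bilinear by \textbf{[J.1]} and \textbf{[J.4]}. By \textbf{[J.5]},
\begin{equation}\label{twoways}
a\odot b=\J_x[L(x,b)](a)=\J_y[R(a,y)](b).
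\end{equation}
We first prove \textbf{[R.2]}. Since $R(a,y)$ is linear in $a$, we have
\begin{align*}
a\odot e(y)&=\J_x[L(x,e(y))](a) \tag*{(\ref{twoways}) and \textbf{[J.2]}}\\
&=\J_x[R(e(x),y)](a) \tag*{\textbf{[E.2]}}\\
&=R(a,y). \tag*{Lemma \ref{span}}
\end{align*}
The same three steps give $e(x)\odot b=\J_y[R(e(x),y)](b)=\J_y[L(x,e(y))](b)=L(x,b)$.

The unit laws now follow from \textbf{[E.1]}, since $u_e\odot b=L(1,b)=b$ and $a\odot u_e=R(a,1)=a$. For associativity we compute:
\begin{align*}
(a\odot e(w))\odot b&=\big(\J_x[e(xw)](a)\big)\odot b \tag*{\textbf{[R.2]}}\\
&=\J_x[e(xw)\odot b](a) \tag*{\textbf{[J.3]}}\\
&=\J_x\big[\J_y[e((xw)y)](b)\big](a) \tag*{\textbf{[R.2]} and \textbf{[J.2]}}\\
&=\J_y\big[\J_x[e(x(wy))](a)\big](b) \tag*{\textbf{[J.5]} and associativity of $M$}\\
&=\J_y[a\odot e(wy)](b) \tag*{\textbf{[R.2]} and \textbf{[J.2]}}\\
&=a\odot(e(w)\odot b). \tag*{\textbf{[J.3]} and \textbf{[R.2]}}
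\end{align*}
Both $(a\odot k)\odot b$ and $a\odot(k\odot b)$ are linear in $k$, so they are equal by Lemma \ref{span}. Lastly, if $M$ is commutative then $R(a,y)=L(y,a)$, and (\ref{twoways}) gives $a\odot b=b\odot a$.
\end{proof}

Let $\mathsf{DEM}^+[\X]$ be the category whose objects are triples $(M,A,e)$ with $e\colon M\to A$ a differential exponential map. A morphism $(M,A,e)\to(M',A',e')$ is a pair $(h,f)$, consisting of a monoid morphism $h\colon M\to M'$ and a linear map $f\colon A\to A'$, such that $f\circ e=e'\circ h$. Let $\mathsf{DES}^+[\X]$ be the category of differential exponential rigs over monoids, whose morphisms are those pairs for which $f$ also preserves the multiplication and the unit. In neither category is a probe part of the data.

\begin{theorem}\label{main}
Let $\X$ be a Cartesian tangent category.
\begin{enumerate}[(i)]
\item For every monoid $M$, differential object $A$, and $A$-probe $j$ of $M$, the assignment $e\mapsto(A,\odot_e,u_e,e)$ is a bijection from weak differential exponential maps for $j$ to weak differential exponential rigs for $j$. Under it, \textbf{[E.3]} corresponds to \textbf{[R.3]}.
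\item A differential exponential map $e$ satisfies \textbf{[E.2]} and \textbf{[E.3]} for every probe which normalizes it. All these probes give the same $\odot_e$, which is the only bilinear map satisfying \textbf{[R.3]}.
\item There is an isomorphism of categories $\mathsf{E}\colon\mathsf{DEM}^+[\X]\to\mathsf{DES}^+[\X]$ given by
\[
\mathsf{E}(M,A,e)=(M,A,\odot_e,u_e,e) \qquad\qquad \mathsf{E}(h,f)=(h,f).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Propositions \ref{rigtomap}(i) and \ref{maptorig}, it only remains to see that a weak differential exponential rig is determined by $e$. Axiom \textbf{[R.1]} determines $u$. Axiom \textbf{[R.2]} determines $e(x)\odot b$, and therefore $\odot$ by Lemma \ref{span}.

(ii) Choose a probe for which all three axioms hold. By (i), its product $\odot_e$ satisfies \textbf{[R.3]}, and by Lemma \ref{span} no other bilinear map does. Let $j'$ be another probe normalizing $e$. By Proposition \ref{rigtomap}(ii), the same rig satisfies \textbf{[R.2]} for $j'$. Part (i), applied to $j'$, shows that \textbf{[E.2]} and \textbf{[E.3]} hold for $j'$ and that $j'$ gives the same product.

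(iii) By (i) and (ii), $\mathsf{E}$ is well defined and bijective on objects. We must check that every morphism $(h,f)$ of $\mathsf{DEM}^+[\X]$ preserves the rig structure. We have $f(u_e)=e'(h(1))=u_{e'}$ and
\[
f\big(e(x)\odot_ee(y)\big)=f(e(xy))=e'\big(h(x)h(y)\big)=f(e(x))\odot_{e'}f(e(y)).
\]
The maps $f(a\odot_eb)$ and $f(a)\odot_{e'}f(b)$ are bilinear, so they are equal by Lemma \ref{span}.
\end{proof}

\begin{corollary}\label{recover}
In a Cartesian differential category, the maps $e\colon A\to A$ with
\[
\D[e](0,a)=a \qquad\qquad \D[e](x,e(y))=\D[e](y,e(x))
\]
correspond bijectively to commutative differential rigs $(A,\odot,u)$ equipped with a solution of $\D[e](x,b)=e(x)\odot b$ and $e(0)=u$. Lemay's isomorphism is the restriction of $\mathsf{E}$ to the maps satisfying (\ref{lemay}) and the morphisms of the form $(f,f)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} in the setting of Example \ref{classical}. There (\ref{product}) becomes $a\odot_eb=\D^2[e]((0,b),(a,0))$, which is commutative and is the product defined in \cite{Lem}.
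\end{proof}

For connected manifolds, the differentially spanning maps are easy to recognize.

\begin{lemma}\label{smooth}
In $\mathsf{SMAN}$, a map $e\colon M\to\R^n$ with $M$ connected is differentially spanning if and only if its image lies in no affine hyperplane.
\end{lemma}
\begin{proof}
Probes vanish on constant maps. So if $e$ is differentially spanning and $\phi\circ e$ is constant for a linear functional $\phi$, then $\phi=0$ by Lemma \ref{span}. Conversely, suppose that the image lies in no affine hyperplane. As $M$ is connected, no nonzero functional vanishes on the image of $\dd e$. Hence there are $v_1,\dots,v_n\in\T M$ whose images under $\dd e$ form a basis. If $\phi_1,\dots,\phi_n$ is the dual basis, the maps $j_i(a)=\phi_i(a)v_i$ form a probe normalizing $e$.
\end{proof}

\begin{example}\label{examples} By Proposition \ref{rigtomap}, each of the following is a differential exponential map.
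\begin{enumerate}[(i)]
\item The inclusion of the group $S^3$ in the quaternions, by Lemma \ref{smooth}. The theorem rebuilds the quaternion product on $\R^4$ from the group law of the sphere.

\item Any nontrivial finite-dimensional irreducible real representation $\rho$ of a connected Lie group, viewed as a map into the span $A$ of its image. The algebra $A$ has a faithful simple module, so it is simple. The differences $\rho(x)-\rho(y)$ span a nonzero two-sided ideal, hence all of $A$, and Lemma \ref{smooth} applies.

\item The germ of the matrix exponential. Consider the category of pairs $(V,W)$, with $V$ a finite-dimensional real vector space and $W$ a subspace. Its maps are the germs along $W$ of smooth maps $V\to V'$ sending $W$ into $W'$. The formulas of $\mathsf{SMOOTH}$ make it a Cartesian tangent category with $\T(V,W)=(V\times V,W\times V)$, and each $(V,V)$ is a differential object. Let $V$ be the space of $n\times n$ matrices, and give $M=(V,0)$ the Baker--Campbell--Hausdorff product. Then $\exp\colon M\to(V,V)$ is a monoid morphism normalized by $a\mapsto(0,a)\in\T M$, and $\odot_{\exp}$ is matrix multiplication.

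\item The identity map of any differential rig, with domain $(A,\odot,u)$ and the standard probe. Thus every differential rig arises from Theorem \ref{main}.
\end{enumerate}
\end{example}

The method is not confined to monoids. Call a many-sorted algebraic theory \textbf{linear} if it is presented by equations in which every variable occurs exactly once on each side. Monoid actions and unital magmas are examples.

\begin{proposition}\label{theories}
Let $(M_\sigma)$ be a model of a linear theory in $\X$, and let each $e_\sigma\colon M_\sigma\to A_\sigma$ be normalized by a probe with operator $\J^\sigma$. The following are equivalent.
\begin{enumerate}[(i)]
\item The $A_\sigma$ carry multilinear operations making them a model and $(e_\sigma)$ a homomorphism.
\item For each operation $\omega\colon\sigma_1,\dots,\sigma_r\to\tau$ and each $1\leq i\leq r$,
\[
\J^{\sigma_i}_w\big[e_\tau(\omega(x_1,\dots,x_{i-1},w,x_{i+1},\dots,x_r))\big](e_{\sigma_i}(x_i))=e_\tau(\omega(x_1,\dots,x_r)).
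\]
\end{enumerate}
The operations in (i) are then unique.
\end{proposition}
\begin{proof}
Uniqueness, and the implication from (i) to (ii), follow from Lemma \ref{span}. Given (ii), put
\[
\widehat\omega(a_1,\dots,a_r):=\J^{\sigma_1}_{x_1}\Big[\cdots\J^{\sigma_r}_{x_r}\big[e_\tau(\omega(x_1,\dots,x_r))\big](a_r)\cdots\Big](a_1).
\]
This is multilinear by \textbf{[J.1]} and \textbf{[J.4]}. Substitute $a_i=e_{\sigma_i}(y_i)$ using \textbf{[J.2]}. Condition (ii) removes the probes one by one, starting with the innermost, and leaves $e_\tau(\omega(y_1,\dots,y_r))$. So $(e_\sigma)$ is a homomorphism. The two sides of each defining equation are multilinear in the $A_\sigma$ and agree on values of the $e_\sigma$, so they are equal by Lemma \ref{span}.
\end{proof}

For instance, monoid actions give modules over $(A,\odot_e,u_e)$, and the unital magma $S^7\subset\R^8$ gives the octonions.

\section{Optimality of the Correspondence}\label{optimal}

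In this section we show that Theorem \ref{main} covers every monoid morphism from which the multiplication can be recovered by differential means. We work in a Cartesian differential category $\X$ \textbf{with negatives}, meaning that its hom-monoids are groups. A \textbf{differential functor} is a functor between Cartesian differential categories which strictly preserves finite products, the additive structure, and $\D$.

A formula for the multiplication in terms of $e$ should remain valid after applying such a functor. To rule out a formula we follow Padoa's classical method, and look for an automorphism which fixes $e$ and moves $\odot$. We will adjoin one of the form $\id+\psi$, where $\psi$ is linear, infinitesimal, and zero on the values of $e$. The construction is modelled on the Kleisli category of the tangent monad \cite{LemK}, with the tangent part of a map replaced by an element of a differential presheaf in the spirit of \cite{GL}.

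Fix a map $e\colon M\to A$. For an object $\Gamma$, let $N(\Gamma)$ be the subgroup of $\X(\Gamma,A)$ generated by all $\D^n[e]\circ\xi$, where $n\geq0$ and $\xi\colon\Gamma\to\T^nM$. Put
\[
Q(\Gamma):=\X(\Gamma,A)/N(\Gamma),
\]
and write $[g]$ for the class of $g$. The subgroups $N(\Gamma)$ are stable under precomposition. They are also stable under $\D$, since $\D[\D^n[e]\circ\xi]=\D^{n+1}[e]\circ\T\xi$. We obtain additive maps $f^*\colon Q(\Gamma)\to Q(\Gamma')$ for $f\colon\Gamma'\to\Gamma$, and $\D\colon Q(\Gamma)\to Q(\Gamma\times\Gamma)$.

\begin{lemma}\label{obstruction}
If $[\id_A]=0$ in $Q(A)$, then $e$ is differentially spanning.
\end{lemma}
\begin{proof}
Write $\id_A=\sum_i\epsilon_i\,\D^{n_i}[e]\circ\xi_i$ with signs $\epsilon_i$, and put $j_i(a)=\xi_i(\epsilon_ia)$. Negation is linear, so
\[
\J_x[e(x)](a)=\sum_i\D\big[\D^{n_i}[e]\circ\xi_i\big](0,\epsilon_ia)=\D[\id_A](0,a)=a. \qedhere
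\]
\end{proof}

Let $H(\Gamma,B)$ be the group of maps $P\colon\Gamma\times A\to B$ which are linear in the last variable, and put
\[
K(\Gamma,B):=H(\Gamma,B)\otimes_{\mathbb{Z}}Q(\Gamma).
\]
One should read $P\otimes[g]$ as $x\mapsto P(x,\psi(g(x)))$. For maps $P$ and $S$ which are linear in their last variables, and have suitable types, define
\[
(f^*P)(x,a)=P(f(x),a) \qquad (S\cdot P)(x,a)=S(x,P(x,a)) \qquad P'((x,v),a)=\D[P]((x,a),(v,0)).
\]
These are again linear in $a$, by Lemma \ref{calculus}. They induce three additive operations on $K$:
\begin{gather*}
f^*(P\otimes q)=f^*P\otimes f^*q \qquad\qquad S_*(P\otimes q)=(S\cdot P)\otimes q\\
\D(P\otimes q)=P'\otimes\pi_0^*q+\pi_0^*P\otimes\D q.
\end{gather*}
Each right side is additive in $P$ and in $q$, so the operations are well defined. The first is functorial in $f$, and the second is functorial and additive in $S$. The chain rule in $\X$ gives $(f^*P)'=(\T f)^*P'$, $\D(f^*q)=(\T f)^*\D q$, and $(S\cdot P)'=S'\cdot\pi_0^*P+\pi_0^*S\cdot P'$. Checking on tensors $\mu=P\otimes q$, we find
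\begin{equation}\label{module}
\begin{gathered}
f^*(S_*\mu)=(f^*S)_*f^*\mu \qquad\qquad \D(f^*\mu)=(\T f)^*\D\mu\\
\D(S_*\mu)=S'_*\pi_0^*\mu+(\pi_0^*S)_*\D\mu.
\end{gathered}
\end{equation}

\begin{lemma}\label{extension}
There is a Cartesian differential category $\X_e$ with the same objects as $\X$, with hom-groups $\X(\Gamma,B)\times K(\Gamma,B)$, and with
\[
(g,\nu)\circ(f,\mu)=\big(g\circ f,\ f^*\nu+(f^*\D[g])_*\mu\big) \qquad\qquad \D[(f,\mu)]=(\D[f],\D\mu).
\]
Moreover, $\I(f)=(f,0)$ defines a faithful differential functor $\I\colon\X\to\X_e$.
\end{lemma}
\begin{proof}
All equations hold in the first component, so we only consider the second. The identities are $(\id,0)$. By (\ref{module}) and the chain rule in $\X$, both bracketings of $(h,\rho)\circ(g,\nu)\circ(f,\mu)$ have second component
\[
f^*g^*\rho+(f^*g^*\D[h])_*f^*\nu+(f^*g^*\D[h])_*(f^*\D[g])_*\mu.
\]
Thus $\X_e$ is a category and $\I$ is a faithful functor. The composite is additive in $(g,\nu)$, so $\X_e$ is left additive. We have $K(\Gamma,B\times B')\cong K(\Gamma,B)\times K(\Gamma,B')$ and $K(\Gamma,\top)=0$, because the same is true of $H$. Hence the maps $\I(\pi_i)$ are additive product projections, and $\top$ is terminal.

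Axioms \textbf{[CD.1]}, \textbf{[CD.3]}, and \textbf{[CD.4]} concern sums, projections, and pairings. They hold because $\D$ is additive on $K$ and $P\mapsto P'$ preserves pairings.

Axioms \textbf{[CD.2]}, \textbf{[CD.6]}, and \textbf{[CD.7]} only involve precomposition by maps $\I(h)$, which acts as $h^*$. Writing these substitutions with variables, for $\mu=P\otimes q$ we have
\begin{align*}
\D\mu(x,v)&=P'(x,v)\otimes q(x)+P(x)\otimes\D q(x,v),\\
\D^2\mu((x,v),(w,t))&=P''((x,v),(w,t))\otimes q(x)+P'(x,v)\otimes\D q(x,w)\\
&\qquad+P'(x,w)\otimes\D q(x,v)+P(x)\otimes\D^2q((x,v),(w,t)).
\end{align*}
The derivatives of $P$ and of $q$ satisfy these three axioms. So the first expression is additive in $v$, while the second is symmetric in $v$ and $w$ and reduces to $\D\mu(x,t)$ when $v=w=0$. This is what the three axioms require.

It remains to prove the chain rule \textbf{[CD.5]}. Put $G=\D[g]$. By (\ref{module}), the second component of $\D[(g,\nu)\circ(f,\mu)]$ is
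\[
(\T f)^*\D\nu+\big((\T f)^*G'\big)_*\pi_0^*\mu+(\pi_0^*f^*G)_*\D\mu.
\]
The tangent map of $(f,\mu)$ is $(\T f,(\pi_0^*\mu,\D\mu))$. Its composite with $\D[(g,\nu)]$ has second component
\[
(\T f)^*\D\nu+\big((\T f)^*\D^2[g]\big)_*(\pi_0^*\mu,\D\mu).
\]
These agree because $\D^2[g]((y,w),(b,b'))=G'((y,w),b)+G(y,b')$, which follows from \textbf{[CD.2]}, \textbf{[CD.7]}, and the linearity of $G$ in its last variable.
\end{proof}

\begin{theorem}\label{sharp}
Let $\X$ be a Cartesian differential category with negatives, $(A,\odot,u)$ a differential rig, and $e\colon M\to(A,\odot,u)$ a monoid morphism. The following are equivalent.
\begin{enumerate}[(i)]
\item $e$ is a differential exponential map.
\item For every differential functor $\mathsf{F}\colon\X\to\Y$, there is only one differential rig structure on $\mathsf{F}(A)$ for which $\mathsf{F}(e)$ is a monoid morphism.
\item In $\X_e$, there is only one differential rig structure on $A$ for which $\I(e)$ is a monoid morphism.
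\end{enumerate}
\end{theorem}
\begin{proof}
A differential functor sends a probe normalizing $e$ to a probe normalizing $\mathsf{F}(e)$. So (i) implies (ii) by Lemma \ref{span}, and (iii) is a special case of (ii).

Assume (iii). In any context, write $U$ for the map $U(x,a)=a$. Put
\[
\psi:=U\otimes[\id_A]\in K(A,A) \qquad\qquad \varphi:=(\id_A,\psi).
\]
Since $U'=0$, we have $\D\psi=U\otimes[\pi_1]=\pi_1^*\psi$. So $\varphi$ is linear in $\X_e$, with linear inverse $(\id_A,-\psi)$. For every $g\colon\Gamma\to A$ we have $\varphi\circ\I(g)=(g,U\otimes[g])$. As $[e]=0$, the map $\varphi$ fixes $\I(e)$, and therefore also $\I(u)$. It follows that $\varphi^{-1}\circ\I(\odot)\circ(\varphi\times\varphi)$ is a differential rig multiplication, with unit $\I(u)$, for which $\I(e)$ is a monoid morphism. By (iii),
\[
\varphi\circ\I(\odot)=\I(\odot)\circ(\varphi\times\varphi).
\]
The second component of $\varphi\times\varphi$ is $(U\otimes[\pi_0],U\otimes[\pi_1])$. Using the bilinearity of $\odot$, the second component of the last equation is therefore
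\begin{equation}\label{derivation}
U\otimes[\odot]=P_0\otimes[\pi_0]+P_1\otimes[\pi_1] \qquad\text{in } K(A\times A,A),
\end{equation}
where $P_0((x,y),a)=a\odot y$ and $P_1((x,y),a)=x\odot a$.

For $P\in H(A\times A,A)$ put $\theta_P(a)=P((u,0),a)-P((0,0),a)$, and consider
\[
(P,[g])\longmapsto\Big[a\mapsto\D[g]\big((0,0),(0,\theta_P(a))\big)\Big]\in Q(A).
\]
This is well defined because $N$ is stable under $\D$ and precomposition. It is additive in $[g]$ by \textbf{[CD.1]} and in $P$ by \textbf{[CD.2]}, so it defines a homomorphism $K(A\times A,A)\to Q(A)$. We have $\theta_U=\theta_{P_0}=0$ and $\theta_{P_1}=\id_A$. The homomorphism thus turns (\ref{derivation}) into $0=[\id_A]$. By Lemma \ref{obstruction} and Proposition \ref{rigtomap}, $e$ is a differential exponential map.
\end{proof}

\begin{example}
The passage to a larger category cannot be omitted. In $\mathsf{SMOOTH}$, the map $x\mapsto1+x\varepsilon$ is a monoid morphism from $(\R,+)$ to the dual numbers. Its image is an affine line, so it is not a differential exponential map. It does determine the multiplication within $\mathsf{SMOOTH}$, where bilinear maps respect real scalars. By Theorem \ref{sharp}, it no longer does so in $\mathsf{SMOOTH}_e$.
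\end{example}

\section{Lie Brackets and the Exchange Law}\label{lie}

The most direct way to transcribe (\ref{lemay}) for a monoid $M$ is to let $A$ be the tangent space at the unit and to impose only \textbf{[E.1]} and \textbf{[E.3]}. In this section we work out what these two axioms give.

Suppose that $\X$ has negatives, in the sense that its tangent bundles are bundles of abelian groups. Suppose also that the pullback $\iota\colon A\to\T M$ of $p$ along the unit exists and is preserved by all $\T^n$. Then $A$ is a differential object, with $\T\iota\circ\lambda=\ell\circ\iota$ \cite{CC14,CC18}. We use the probe consisting of $\iota$ alone. By (\ref{probe}) and (\ref{rules}),
\[
\J_x[f(\gamma,x)](a)=\partial f(\gamma,\iota a).
\]
The next lemma is Rosick\'y's construction of the bracket \cite{Ros}, applied to invariant vector fields as in \cite{CS,Lan1}. For a Lie group it gives the usual bracket. We include the proof since $M$ is only a monoid.

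\begin{lemma}\label{bracket}
There is a map $[-,-]\colon A\times A\to A$ such that, for every $f\colon\Gamma\times M\to C$,
\[
\J_x\big[\J_y[f(\gamma,xy)](b)\big](a)-\J_x\big[\J_y[f(\gamma,xy)](a)\big](b)=\J_x[f(\gamma,x)]([a,b]).
\]
\end{lemma}
\begin{proof}
Let $m$ be the multiplication of $M$, and put $\xi(a,b)=\T^2m(\T z(\iota a),z(\iota b))$. The first term on the left is $\partial^2f(\gamma,\xi(a,b))$, and by (\ref{rules}) the second is $\partial^2f(\gamma,c\,\xi(b,a))$. The unit laws give $p\,\xi(a,b)=\iota b$ and $\T p\,\xi(a,b)=\iota a$. By (\ref{tangent}), $c\,\xi(b,a)$ has the same two projections. So the difference $\delta=\xi(a,b)-c\,\xi(b,a)$ exists in the fibres of $p$, and $\T p(\delta)=z(1)$.

By the universality of the lift, $\delta=\T(+)(zv,\ell w)$ for unique tangent vectors $v$ and $w$ at $1$. Define $[a,b]$ by $\iota[a,b]=w$. Differentiating the additivity of $\partial f$ and using (\ref{rules}), we get
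\[
\partial^2f(\gamma,\delta)=\partial^2f(\gamma,zv)+\partial^2f(\gamma,\ell w)=\partial f(\gamma,w). \qedhere
\]
\end{proof}

\begin{proposition}\label{prelie}
Let $e\colon M\to A$ satisfy \textbf{[E.1]} and \textbf{[E.3]} for this probe, and define $\odot$ and $u$ by (\ref{product}). Then $\odot$ is bilinear and
\[
a\odot u=a \qquad a\odot b-b\odot a=[a,b] \qquad a\odot(b\odot k)-b\odot(a\odot k)=[a,b]\odot k.
\]
Thus $A$ is a pre-Lie algebra with a right unit. If \textbf{[E.2]} also holds, then $A$ is an associative ring whose commutator is the bracket of $M$.
\end{proposition}
\begin{proof}
Bilinearity and (\ref{twoways}) use none of the axioms. We have $a\odot u=\J_x[L(x,e(1))](a)=\J_x[e(x)](a)=a$. Lemma \ref{bracket} with $f=e$ gives the second identity.

By \textbf{[E.3]}, both $L(xy,e(w))$ and $L(x,L(y,e(w)))$ equal $e(xyw)$. Hence $L(xy,k)=L(x,L(y,k))$ by Lemma \ref{span}, and \textbf{[J.3]} gives
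\[
\J_x\big[\J_y[L(xy,k)](b)\big](a)=\J_x[L(x,b\odot k)](a)=a\odot(b\odot k).
\]
Lemma \ref{bracket} with $f(k,x)=L(x,k)$ now gives the third identity. The final claim follows from Proposition \ref{maptorig}.
\end{proof}

For Lie groups, this is the classical passage from \'etale representations to left-symmetric algebras, surveyed in \cite{Bur}. The following example belongs to Vinberg's theory of homogeneous cones \cite{Vin}.

\begin{example}\label{cholesky}
Let $M$ be the group of lower triangular real $2\times2$ matrices with positive diagonal. Identify its tangent space with the symmetric matrices by $t\mapsto t+t^\top$, and write $a\mapsto\underline a$ for the inverse. For $e(x)=xx^\top$ we find $L(x,b)=xbx^\top$, so \textbf{[E.1]} and \textbf{[E.3]} hold. The product is $a\odot b=\underline a\,b+b\,\underline a^\top$. Taking
\[
a=\begin{pmatrix}1&0\\0&0\end{pmatrix} \qquad\qquad b=\begin{pmatrix}0&1\\1&0\end{pmatrix}
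\]
gives $(a\odot a)\odot b=b/2$ and $a\odot(a\odot b)=b/4$. So \textbf{[E.2]} fails. Together with Example \ref{padic} and the zero map $\R\to\R$, this shows that none of the three axioms follows from the other two.
\end{example}

\section{Trigonometric and Hyperbolic Functions}\label{trig}

We now prove the correspondence predicted in \cite[Section 7]{Lem}, and show that sine and cosine together form a differential exponential map. Let $\X$ be a Cartesian differential category and fix a sign $\kappa$. The hyperbolic case is $\kappa=1$. The circular case is $\kappa=-1$, and only there do we assume negatives. Write $\D^{(2)}[f](x;a,b)=\D^2[f]((x,b),(a,0))$, which is symmetric in $a$ and $b$ by \textbf{[CD.7]}.

\begin{definition}
A \textbf{differential trigonometric pair} of sign $\kappa$ consists of maps $\co,\si\colon A\to A$ such that:
\begin{enumerate}[{\bf [T.1]}]
\item $\si(0)=0$ and $\D[\si](0,a)=a$;
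\item $\D[\co](x,\co(y))=\kappa\,\D[\si](y,\si(x))$;
\item $\si(x+y)=\D[\si](x,\si(y))+\D[\si](y,\si(x))$ and $\co(x+y)=\D[\si](x,\co(y))+\D[\co](x,\si(y))$.
\end{enumerate}
A \textbf{differential trigonometric rig} of sign $\kappa$ is a commutative differential rig $(A,\odot,u)$ with maps $\co,\si\colon A\to A$ such that:
\begin{align*}
\si(0)&=0 & \co(0)&=u\\
\D[\si](x,a)&=\co(x)\odot a & \D[\co](x,a)&=\kappa\,\si(x)\odot a\\
\si(x+y)&=\co(x)\odot\si(y)+\si(x)\odot\co(y) & \co(x+y)&=\co(x)\odot\co(y)+\kappa\,\si(x)\odot\si(y).
\end{align*}
\end{definition}

\begin{theorem}\label{trigthm}
Forgetting $\odot$ and $u$ is a bijection from differential trigonometric rigs to differential trigonometric pairs of the same sign. Its inverse is given by $a\odot b=\kappa\,\D^{(2)}[\co](0;a,b)$ and $u=\co(0)$.
\end{theorem}
\begin{proof}
In a differential trigonometric rig, \textbf{[T.1]}--\textbf{[T.3]} follow by substituting the formulas for $\D[\si]$ and $\D[\co]$. Differentiating $\D[\co](x,b)=\kappa\,\si(x)\odot b$ at $x=0$ shows that $\odot$ is given by the stated formula.

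Conversely, take a pair and define $\odot$ and $u$ as stated. The product is commutative. It is bilinear by Lemma \ref{probelem}, since it equals $\kappa\,\J_x[\J_y[\co(x+y)](b)](a)$ for the standard probe. Differentiate \textbf{[T.2]} at $x=0$ in the direction $a$. By Lemma \ref{calculus}(iii) and \textbf{[T.1]}, we get
\begin{equation}\label{dsin}
\D[\si](y,a)=a\odot\co(y).
\end{equation}
Setting $y=0$ shows that $u$ is a unit. Differentiating (\ref{dsin}) in $y$, and using the symmetry of $\D^{(2)}[\si]$, gives
\begin{equation}\label{symmetry}
a\odot\D[\co](y,b)=b\odot\D[\co](y,a).
\end{equation}
By \textbf{[T.2]} and \textbf{[T.1]}, $\D[\co](y,u)=\kappa\,\D[\si](0,\si(y))=\kappa\,\si(y)$. So (\ref{symmetry}) with $b=u$ yields
\begin{equation}\label{dcos}
\D[\co](y,a)=\kappa\,a\odot\si(y).
\end{equation}
Now (\ref{symmetry}) reads $a\odot(b\odot\si(y))=b\odot(a\odot\si(y))$. The standard probe normalizes $\si$, so Lemma \ref{span} gives $a\odot(b\odot k)=b\odot(a\odot k)$. With commutativity, this implies
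\[
(a\odot b)\odot k=k\odot(a\odot b)=a\odot(k\odot b)=a\odot(b\odot k).
\]
Finally, (\ref{dsin}) and (\ref{dcos}) turn \textbf{[T.3]} into the two addition formulas.
\end{proof}

\begin{corollary}
Let $(\co,\si)$ be a differential trigonometric pair, with multiplication $\odot$.
\begin{enumerate}[(i)]
\item The map $\langle\co,\si\rangle\colon(A,+,0)\to A\times A$ is a differential exponential map, with multiplication
\[
(a,b)\cdot(a',b')=(a\odot a'+\kappa\,b\odot b',\ a\odot b'+b\odot a').
\]
\item If $e\colon A\to A$ satisfies (\ref{lemay}) and $\odot_e=\odot$, then $(x,y)\mapsto(e(x)\odot\co(y),e(x)\odot\si(y))$ also satisfies (\ref{lemay}).
\end{enumerate}
\end{corollary}
\begin{proof}
The displayed product adjoins a square root of $\kappa u$ to $A$, so it makes $A\times A$ a commutative differential rig with unit $(u,0)$. By the addition formulas, $g=\langle\co,\si\rangle$ is a monoid morphism into it. Consider the probe consisting of $j_1(a,b)=b\in A$ and $j_2(a,b)=(\kappa a,u)\in\T A$. By (\ref{dsin}) and (\ref{dcos}),
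\[
\J_x[g(x)](a,b)=\D[g](0,b)+\D^{(2)}[g](0;\kappa a,u)=(0,b)+(a,0).
\]
So (i) follows from Proposition \ref{rigtomap} and Theorem \ref{main}. The map in (ii) is the product $(e(x),0)\cdot g(y)$, so it is a monoid morphism. Its derivative at the origin is the identity, and Proposition \ref{rigtomap} applies with the standard probe.
\end{proof}

\begin{example}
In $\mathsf{SMOOTH}$, the pairs $(\cos,\sin)$ and $(\cosh,\sinh)$ both induce the usual multiplication on $\R$. As differential exponential maps $\R\to\R^2$, they induce the complex and the split complex numbers.
\end{example}

\section{Conclusion and Future Work}\label{conclusion}

Lemay's correspondence holds for arbitrary monoids in Cartesian tangent categories, once the derivative at the origin is replaced by a probe and the exchange law is added. Exponential, circular, and hyperbolic functions are then instances of one definition, and so are the matrix exponential and the representations of Example \ref{examples}.

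Two questions remain. First, we proved optimality only for Cartesian differential categories with negatives. Without negatives the quotient $Q$ loses information, and for general tangent categories one would have to construct the extension while preserving the universality of the lift. Second, our maps take values in a differential object. The exponential map of a Lie group is therefore treated only through a linear representation, and the geodesic exponential of a manifold is not treated at all. That part of the problem in \cite[Section 7]{Lem} remains open, and a version of Theorem \ref{main} for groupoids and differential bundles would be a natural first step towards it.

\begin{thebibliography}{99}

\bibitem{BCS} R.~F. Blute, J.~R.~B. Cockett, and R.~A.~G. Seely. Cartesian differential categories. \emph{Theory and Applications of Categories} 22 (2009), 622--672.

\bibitem{Bur} D.~Burde. Left-symmetric algebras, or pre-Lie algebras in geometry and physics. \emph{Central European Journal of Mathematics} 4 (2006), 323--357.

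\bibitem{CC14} J.~R.~B. Cockett and G.~S.~H. Cruttwell. Differential structure, tangent structure, and SDG. \emph{Applied Categorical Structures} 22 (2014), 331--417.

\bibitem{CC18} J.~R.~B. Cockett and G.~S.~H. Cruttwell. Differential bundles and fibrations for tangent categories. \emph{Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle Cat\'egoriques} 59 (2018), 10--92.

\bibitem{CCL} J.~R.~B. Cockett, G.~S.~H. Cruttwell, and J.-S.~P. Lemay. Differential equations in a tangent category I: Complete vector fields, flows, and exponentials. \emph{Applied Categorical Structures} 29 (2021). arXiv:1911.12120.

\bibitem{CL} J.~R.~B. Cockett and J.-S.~P. Lemay. Linearizing combinators. arXiv:2010.15490.

\bibitem{CS} J.~R.~B. Cockett and F.~Schwarz. Lie groups in tangent join restriction categories. arXiv:2509.18410.

\bibitem{GL} R.~Garner and J.-S.~P. Lemay. Cartesian differential categories as skew enriched categories. \emph{Applied Categorical Structures} 29 (2021).

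\bibitem{KL} M.~Kerjean and J.-S.~P. Lemay. Taylor expansion as a monad in models of DiLL. In \emph{Proceedings of LICS}, 2023.

\bibitem{Lan1} M.~Lanfranchi. The Lie group-Lie algebra correspondence in tangent categories. arXiv:2609.03449.

\bibitem{Lan2} M.~Lanfranchi. General linear groups in tangent categories. arXiv:2611.17702.

\bibitem{Lem} J.-S.~P. Lemay. Exponential functions in Cartesian differential categories. \emph{Applied Categorical Structures} 29 (2021). arXiv:1911.04790.

\bibitem{LemK} J.-S.~P. Lemay. Cartesian differential Kleisli categories. arXiv:2308.06859.

\bibitem{Ros} J.~Rosick\'y. Abstract tangent functors. \emph{Diagrammes} 12 (1984).

\bibitem{Ste} H.~Stetk{\ae}r. \emph{Functional Equations on Groups}. World Scientific, 2013.

\bibitem{Vin} E.~B. Vinberg. The theory of convex homogeneous cones. \emph{Transactions of the Moscow Mathematical Society} 12 (1963), 340--403.

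\end{thebibliography}

\end{document}
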